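# A.C. Admittance of a Quantum Point Contact Through a Conductance Step

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the self-consistent admittance of a long adiabatic quantum point contact (QPC) at finite frequency, both on the conductance plateaus and on the steps between them. The contact may have any smooth symmetric profile and any fixed number of modes. The long-range interaction is treated in the time-dependent Hartree approximation and may have any strength. We show that across a step the admittance is a fractional-linear function of one universal amplitude, which is given explicitly. Cross-ratios of admittances at different gate voltages are therefore independent of the shape of the contact and of the screening. We also find the emittance on the step in closed form, and a frequency at which the step is inverted.

---

Ballistic constrictions in two-dimensional electron systems serve as beam splitters, detectors and switches in circuits that run at ever higher frequencies. The basic one is the quantum point contact (QPC). Its d.c. conductance rises in steps of $G_0=2e^2/h$ as the gate voltage opens one transverse mode after another [1]. This follows from the adiabatic separation of the longitudinal and transverse motion [2].

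In this letter we study the a.c. response of a QPC while a mode is opening. Aronov, Berman, Campbell and Dudiy [3,4] used a kinetic equation to obtain the low-frequency admittance $Y=G-i\omega\mathcal E$. Their emittance $\mathcal E$ has an inductive part from the open modes and a capacitive part from the closed ones. The field profile in their result is prescribed, and $\mathcal E$ diverges at every threshold. They left open the self-consistent problem at higher frequencies and at the thresholds.

A gauge-invariant scattering theory was developed by Büttiker, Prêtre and Thomas [5]. Christen and Büttiker [6] applied it to the QPC to first order in $\omega$, with two discrete potentials and WKB densities of states, and noted that a quantum calculation suppresses the divergences. Beyond first order there are self-consistent results for uniform wires [7] and for semiclassical collective modes [8], as well as general and numerical schemes [9]. Steps in the reactive response have been observed [10]. To our knowledge, no analytic result covers the step, finite frequency and a spatially resolved self-consistent field together.

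Below we obtain such a result. We first derive from the Kubo formula a conductivity kernel that is accurate uniformly in the gate voltage. Tunneling and above-barrier reflection enter it through a single term of rank one. This allows us to solve the self-consistent equation for the whole dependence on gate voltage across a step, which is given by Eq. (15).

In the adiabatic model [2,3], mode $n$ moves in a potential $U_n(x)$ that includes the transverse energy and the equilibrium electrostatic potential. We take $U_n$ to be smooth and even, and constant in the leads $|x|\ge L$. We require $U_n'<0$ for $0<x<L$ and $U_n''(0)=-m\lambda_n^2<0$. The thresholds $U_n(0)$ are distinct. Finitely many modes are occupied, and the chemical potential $\mu$ stays away from the lead values $U_n(L)$. The small parameter is $\eta=1/k_FL$, at fixed shapes $U_n/\mu$ and bounded $\omega L/v_F$. The temperature $T$ is zero until stated otherwise.

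Voltages $\pm(V/2)e^{-i\omega t}$ on the two electrodes, with the gates grounded, produce the potential

$$
\phi(x)=V\phi_0(x)+\int K(x,x')\rho(x')\,dx' .\tag{1}
$$

Here $\phi_0$ is odd, with $\phi_0(\mp L)=\pm\frac12$. The interaction kernel $K$ is real, symmetric, nonnegative as an operator, and invariant under reflection. It vanishes when either argument lies in the leads, which are perfectly screened. We assume that $g=-\phi_0'$ and $P=\partial_x\partial_{x'}K$ are continuous on $[-L,L]$. The size of $K$ in units of $v_F/G_0L$ is arbitrary but fixed.

We write $\langle f_1,f_2\rangle=\int_{-L}^Lf_1f_2\,dx$, without complex conjugation. Then $\langle1,g\rangle=1$, $P$ annihilates constants, and every function $Pf$ has zero mean. The continuity equation $i\omega\rho=j'$ turns Eq. (1) into

$$
E=Vg-\frac{i}{\omega}Pj,\qquad j=\sigma E,\tag{2}
$$

where $\sigma=\sum_n\sigma_n$ is the conductivity of independent electrons. The field $E$ and the current $j$ are even in $x$.

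By Green's reciprocity, half the difference of the electrode charges is $C_0V-\langle\phi_0,\rho\rangle$, where $C_0$ is the geometric capacitance. Adding its time derivative to $j(-L)$ and integrating by parts gives the terminal current in the Shockley–Ramo form [11], $I=-i\omega C_0V+\langle g,j\rangle$. Hence

$$
Y=-i\omega C_0+\Big\langle g,\ \sigma\Big(1+\frac i\omega P\sigma\Big)^{-1}g\Big\rangle .\tag{3}
$$

To find $\sigma_n$ we consider one mode, drop its index, and define

$$
\Delta=\mu-U(0),\qquad \varepsilon=\frac{\Delta}{\hbar\lambda},\qquad \Omega=\frac\omega\lambda,\qquad \kappa=\frac{2m\lambda L^2}{\hbar}\sim\frac1\eta .
$$

Let $v(x)$ be the classical velocity at energy $\mu$. Let $x_0\ge0$ be the turning point, with $x_0=0$ for an open mode. The flight time from $x_0$ diverges logarithmically as $\Delta\to0$, so we introduce the regularized time

$$
\tau(x)=\int_{x_0}^{|x|}\frac{dx'}{v}+\frac1{2\lambda}\ln\frac{|\Delta|}{2m\lambda^2L^2}
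\ \xrightarrow[\Delta\to0]{}\
\frac1\lambda\ln\frac{|x|}{L}+\int_0^{|x|}\Big(\frac1v-\frac1{\lambda x'}\Big)dx' .\tag{4}
$$

Let $\psi_\pm(x,u)$ be the real even and odd eigenfunctions at energy $U(0)+\hbar\lambda u$. They are normalized to a delta function of energy, so their amplitude in the leads is $(\pi\hbar v)^{-1/2}$. Take a real even $f$ with $|f|\le1$, and put $F(\omega)=\langle f,\sigma^{\rm ex}f\rangle$, where $\sigma^{\rm ex}$ is the exact quantum conductivity of the mode. Only transitions that change parity contribute. Including spin, the Kubo formula reads

$$
\operatorname{Re}F=\frac{2G_0}{\Omega}\int_{\varepsilon-\Omega/2}^{\varepsilon+\Omega/2}du\sum_\pm\Big[\int_0^Lf\,w_\pm\,dx\Big]^2,\tag{5}
$$

$$
w_\pm=\frac{\pi\hbar^2}{m}\big[\psi_\mp(x,u_2)\,\partial_x\psi_\pm(x,u_1)-\psi_\pm(x,u_1)\,\partial_x\psi_\mp(x,u_2)\big],
$$

with $u_1=u-\Omega/2$ and $u_2=u+\Omega/2$. The dispersion relation and the $f$-sum rule are

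$$
F(\omega)=\frac{2\omega}{\pi i}\int_0^\infty\frac{\operatorname{Re}F(\nu)\,d\nu}{\nu^2-(\omega+i0)^2},\qquad
\frac2\pi\int_0^\infty\operatorname{Re}F\,d\nu=\frac{e^2}{m}\langle f,n_{\rm eq}f\rangle ,\tag{6}
$$

where $n_{\rm eq}$ is the equilibrium density. There is no delta function at $\nu=0$, because the spectrum is continuous and a static vector potential in one dimension is a pure gauge.

In the estimates that follow we set $m=L=v_F=1$, so that $\hbar=\eta$, and measure $F$ in units of $G_0$. We use a length cutoff $\ell=\eta^{1/3}$ and a frequency cutoff $\Lambda=\eta^{-1/27}$, both chosen for convenience. We evaluate Eq. (5) for $\omega\le\Lambda$ in two regimes, which together cover all gate voltages.

The first regime, $|\varepsilon|\le\eta^{-1/9}$, contains the step. For $|x|<\ell$ we replace $U$ by its parabola. The omitted quartic term changes phases and relative amplitudes by $O(\ell^4/\eta)=O(\eta^{1/3})$. With $\xi=x\sqrt{m\lambda/\hbar}$, the even and odd solutions are

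$$
e^{-i\xi^2/2}\,{}_1F_1\big(\tfrac14+\tfrac{iu}2;\tfrac12;i\xi^2\big),\qquad
\xi\,e^{-i\xi^2/2}\,{}_1F_1\big(\tfrac34+\tfrac{iu}2;\tfrac32;i\xi^2\big).
$$

At large $\xi$ they are proportional to $\xi^{-1/2}\cos[\frac12\xi^2+\frac u2\ln2\xi^2+\alpha_\pm(u)]$, with corrections $O((1+u^2)/\xi^2)$ relative to the amplitude. The phases are those of the standard parabolic barrier [12]:

$$
e^{2i\alpha_\pm}=r\pm t,\qquad t(u)=\frac{e^{\pi u/2}}{\sqrt{2\pi}}\,\Gamma\big(\tfrac12-iu\big),\qquad r(u)=-ie^{-\pi u}\,t(u).\tag{7}
$$

At $x=\ell$ the corrections are $O(\eta^{1/9})$. For $x>\ell$ we continue the solutions in the WKB form $\psi_\pm=(\pi\hbar v)^{-1/2}\cos\theta_\pm$, whose error is $O(\eta/\ell^2)$.

The terms oscillating at twice the Fermi wave number cancel in $w_\pm$ at leading order, leaving $\sin[\theta_\mp(u_2)-\theta_\pm(u_1)]$. We expand the WKB action to first order in the energy about $U(0)$. This costs $O(\Lambda(|\varepsilon|+\Lambda)\eta/\ell^2)$ in the phase difference, and gives

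$$
w_\pm=\sin\Big[\omega\tau(x)+\frac\Omega2\ln\kappa+\alpha_\mp(u_2)-\alpha_\pm(u_1)\Big]+O(\eta^{1/9}),\qquad x>\ell,\tag{8}
$$

with $\tau$ taken at $\Delta=0$.

For $x<\ell$ we use the exact relation $\partial_xw_\pm=2\pi\hbar\omega\,\psi_\pm(x,u_1)\psi_\mp(x,u_2)$. The dwell times $\hbar\int_0^L\psi_\pm^2dx$ are $O(\ln\kappa)$, so the Schwarz inequality gives $w_\pm=O(\Lambda\ln\kappa)$. This region therefore contributes only $O(\ell\Lambda\ln\kappa)$ to Eq. (5).

We now multiply Eq. (8) at two points and sum over parity. With $\tau'=\tau(x')$,

$$
\sum_\pm w_\pm(x)w_\pm(x')\simeq\cos\omega(\tau-\tau')+\operatorname{Re}\Big\{\kappa^{i\Omega}e^{i\omega(\tau+\tau')}\big[t(u_2)t^*(u_1)-r(u_2)r^*(u_1)\big]\Big\}.\tag{9}
$$

The average of the square bracket over $u$ is the universal amplitude

$$
S(\varepsilon,\Omega)=\frac1{\pi\Omega}\int_{\varepsilon-\Omega/2}^{\varepsilon+\Omega/2}
\Gamma\Big(\frac{1-i\Omega}2-iu\Big)\,\Gamma\Big(\frac{1-i\Omega}2+iu\Big)\sinh\pi u\ du .\tag{10}
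$$

Such products of amplitudes at two energies are familiar from a.c. scattering theory [5]. For the inverted oscillator they also occur in the $c=1$ matrix model [13].

The function $S$ is odd in $\varepsilon$. For real $\Omega$ we have $|S|<1$, by the Schwarz inequality and $|t|^2+|r|^2=1$. Expansion of the Gamma functions gives

$$
\begin{aligned}
S&=\tanh\pi\varepsilon\,\big[1-i\Omega\operatorname{Re}\Psi(\tfrac12+i\varepsilon)\big]+O(\Omega^2), &&\Omega\to0,\\
S&=\operatorname{sgn}(\varepsilon)\,|\varepsilon|^{-i\Omega}\,\big[1+O(1/|\varepsilon|)\big], &&|\varepsilon|\to\infty,
\end{aligned}\tag{11}
$$

where $\Psi$ is the digamma function. Equations (5) and (9) show that $\operatorname{Re}F$ is generated by the real part of the kernel

$$
\sigma(x,x')=\frac{G_0}{2}\Big[e^{i\omega|\tau-\tau'|}+z\,e^{i\omega(\tau+\tau')}\Big],\qquad z=\kappa^{i\Omega}S(\varepsilon,\Omega).\tag{12}
$$

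This kernel acts on even fields, and we set it to zero unless $|x|,|x'|>x_0$.

In the second regime, $|\varepsilon|>\eta^{-1/9}$, the ordinary WKB solutions hold for $x>x_0+\ell$, with error $O(1/|\varepsilon|+\eta/\ell^2)$. The phases $\theta_+$ and $\theta_-$ differ by $\pi/2$ for an open mode and coincide for a closed one. Linearizing the action about $\mu$ costs $O(\Lambda^2/|\varepsilon|+\Lambda^2\eta/\ell^2)=O(\eta^{1/27})$. The strip $|x-x_0|<\ell$ is bounded as before, and the wave functions are exponentially small deeper under the barrier.

The same summation now gives Eq. (12) with $\tau$ replaced by the flight time and $z$ by $\operatorname{sgn}\Delta$. This is the classical kernel of Ref. [4]. By Eqs. (4) and (11), it agrees with Eq. (12) as written up to $O(1/|\varepsilon|)$ at fixed $\omega$.

It remains to show that Eq. (12) also gives $\operatorname{Im}F$. Let $F_0(\omega)$ be the quadratic form of the kernel just obtained in either regime, with $f$ set to zero for $|x|<x_0+\ell$. It is analytic in the upper half-plane, and $F_0(-\omega)=F_0(\omega)^*$ on the real axis.

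It is also bounded on the half-disk $|\omega|\le\Lambda$. In the second regime this holds because flight times are positive. In the first, Stirling's formula shows that $|t(u)|$ and $|r(u)|$ are at most a constant times $(1+|u|)^{\operatorname{Im}u}$ for $\operatorname{Im}u\ge0$. Hence $|S|\le{\rm const}\cdot(1+|\varepsilon|+|\Omega|)^{\operatorname{Im}\Omega}$. This growth is outweighed by the bound $|\kappa^{i\Omega}e^{i\omega(\tau+\tau')}|\le({\rm const}\cdot\ell^2/\eta)^{-\operatorname{Im}\Omega}$, since $\ell^2/\eta=\eta^{-1/3}$.

Cauchy's formula on the half-disk, applied to $2\omega F_0(\nu)/(\nu^2-\omega^2)$, then shows that $F_0$ obeys the dispersion relation (6) cut off at $\Lambda$, with a remainder $O(\omega/\Lambda)$. The exact $F$ obeys the same truncated relation with a remainder $O(\omega/\Lambda^2)$. This follows from $\operatorname{Re}F\ge0$ and the sum rule, whose right-hand side is $O(1)$ in our units because $n_{\rm eq}=O(1/\eta)$.

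Below $\Lambda$ we have shown that $\operatorname{Re}(F-F_0)=O(\eta^{1/27})$. The frequency derivative of this difference is bounded by a power of $1/\eta$. Indeed, variation of constants expresses $\partial_u\psi_\pm$ through integrals of products of solutions, and the asymptotic forms above bound these by such a power. The principal value in Eq. (6) can therefore enlarge the error only by a factor $O(\ln\kappa)$.

At the chosen real frequency we finally restore $f$ near $x_0$, at a cost $O(\ell)$. In the first regime we also restore $\Delta$ in $\tau$, at a cost $O(|\Delta|/\ell^2)$. By polarization we obtain, in ordinary units,

$$
\big|\langle f_1,(\sigma^{\rm ex}-\sigma)f_2\rangle\big|\le{\rm const}\cdot G_0L^2\,\eta^{\gamma}\,\max|f_1|\,\max|f_2|\tag{13}
$$

for any $\gamma<1/27$. The estimate is uniform in the gate voltage and in bounded ranges of real frequency.

Since $P$ is bounded, Eq. (13) makes the operator $P(\sigma^{\rm ex}-\sigma)$ of order $\eta^\gamma$ in the maximum norm. A Neumann series then justifies the use of the kernels (12) in Eq. (3) wherever the inverse there is bounded. The error in $Y/G_0$ is $O(\eta^\gamma v_F/\omega L)$.

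We can now solve the self-consistent problem across a step. Let $\mathcal N$ modes be open and let the next one have $|\Delta|\ll\mu$. From here on $\lambda$, $\varepsilon$, $\tau$ and $z$ refer to this mode. We evaluate everything except $z$ at $\Delta=0$. This adds an error $O(|\Delta/\mu|^{1/2})$, which comes from the region $|x|\lesssim L|\Delta/\mu|^{1/2}$. A smooth dependence of $U_n$, $K$ and $g$ on the gate voltage adds nothing larger. Then

$$
\sigma=\sigma_*+\frac{G_0}{2}\,z\,\chi\,\langle\chi,\cdot\rangle,\qquad \chi(x)=e^{i\omega\tau(x)} .
$$

Here $\sigma_*$ consists of the classical kernels of the other modes and the first term of Eq. (12) for the opening mode. With $M=1+(i/\omega)P\sigma_*$, we define

$$
Y_*=-i\omega C_0+\langle g,\sigma_*M^{-1}g\rangle,\qquad
a=\langle\chi,M^{-1}g\rangle,\qquad
b=\frac{G_0}{2i\omega}\langle\chi,M^{-1}P\chi\rangle .\tag{14}
$$

These three quantities involve only classical flight times and electrostatics. They do not change across the step.

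Equation (2) becomes $ME=Vg+(G_0z/2i\omega)\langle\chi,E\rangle P\chi$. Applying $\langle\chi,M^{-1}\cdot\rangle$ gives $\langle\chi,E\rangle=Va/(1-bz)$. Because $P$ and $\sigma_*$ are symmetric, $1-(i/\omega)\sigma_*M^{-1}P$ is the transpose of $M^{-1}$. Therefore

$$
\langle g,\sigma E\rangle=V\langle g,\sigma_*M^{-1}g\rangle+\frac{G_0}{2}\,z\,a\,\langle\chi,E\rangle ,
$$

and we arrive at our main result:

$$
\boxed{\;Y(\omega,\varepsilon)=Y_*(\omega)+\frac{G_0}{2}\,\frac{a(\omega)^2\,\kappa^{i\Omega}S(\varepsilon,\Omega)}{1-b(\omega)\,\kappa^{i\Omega}S(\varepsilon,\Omega)}\;}\tag{15}
$$

We next show that Eq. (15) is regular for any interaction strength. Specifically, $M$ is invertible, $a\ne0$ and $|b|<1$ at all real frequencies outside a discrete set, and this set avoids a neighborhood of $\omega=0$.

At small frequency, $\sigma_*=G_0(\mathcal N+\frac12)-i\omega c+O(\omega^2)$. Since $P$ annihilates the constant term, $M$ has the finite limit $M_0=1+Pc$. The kernel $c$ is nonnegative on functions of zero mean. To see this, note that a closed mode contributes $G_0$ times the smaller of the two flight times, which is a nonnegative kernel. Every other mode contributes $-\frac12G_0|\tau-\tau'|$, apart from terms that vanish on such functions, and

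$$
-\iint|\tau-\tau'|\,f(x)f(x')\,dx\,dx'=2\int ds\,\Big(\int_{\tau(x)<s}f\,dx\Big)^2\ge0 .
$$

If $M_0f=0$, then $f=-Pcf$ has zero mean and $0\le\langle f,cf\rangle=-\langle cf,Pcf\rangle\le0$. This forces $Pcf=0$ and hence $f=0$.

The operator $M-1$ is compact on continuous functions. It is analytic in the strip $|\operatorname{Im}\omega|<\lambda$, where the factors $|x|^{\pm i\Omega}$ are integrable. By the analytic Fredholm theorem [14], an operator family of this kind that is invertible at one point has a meromorphic inverse. Thus $M^{-1}$, $a$ and $b$ are meromorphic in the strip and regular at $\omega=0$. Using again the zero mean of $Pf$, we find

$$
\begin{aligned}
a&=1+i\omega\tau_a+O(\omega^2), & \tau_a&=\langle\tau,M_0^{-1}g\rangle,\\
b&=i\omega\tau_b+O(\omega^2), & \tau_b&=\tfrac12G_0\langle\tau,M_0^{-1}P\tau\rangle .
\end{aligned}\tag{16}
$$

To bound $b$, we regard $z$ as a free parameter with $|z|\le1$. For real $\omega$ and complex $f$, Eq. (12) gives

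$$
\operatorname{Re}\langle f^*,\sigma f\rangle\ge\frac{G_0}{4}(1-|z|)\big(|\langle\chi,f\rangle|^2+|\langle\chi^*,f\rangle|^2\big),\tag{17}
$$

because the other modes contribute nonnegative terms of the same form.

Suppose that $|b|>1$, and take $z=1/b$ and $f=M^{-1}P\chi$. Then $f=-(i/\omega)Pj$ with $j=\sigma f$, so $\langle f^*,j\rangle$ is purely imaginary. Equation (17) now forces $\langle\chi,f\rangle=0$, that is $b=0$, which is a contradiction. Hence $|b|\le1$. On the real axis $|b|^2=b(\omega)b(-\omega)$, a meromorphic function that vanishes at $\omega=0$. It can therefore equal one only at isolated points. Likewise $a$ has only isolated zeros, since $a(0)=1$.

Finite temperature requires no new calculation. The conductivity is linear in the occupation numbers, and the Fermi function is an average of sharp steps. For $k_BT$ of order $\hbar\lambda$ or less, Eq. (15) therefore holds with the same $Y_*$, $a$ and $b$, after the replacement

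$$
S(\varepsilon,\Omega)\to\int\frac{S(\varepsilon',\Omega)\,d\varepsilon'}{4\vartheta\cosh^2[(\varepsilon'-\varepsilon)/2\vartheta]},\qquad\vartheta=\frac{k_BT}{\hbar\lambda}.\tag{18}
$$

Equation (15) has a consequence from which all the nonuniversal quantities drop out. A fractional-linear map preserves cross-ratios. For any four gate voltages on the same step, at one frequency,

$$
\frac{(Y_1-Y_3)(Y_2-Y_4)}{(Y_1-Y_4)(Y_2-Y_3)}=\frac{(S_1-S_3)(S_2-S_4)}{(S_1-S_4)(S_2-S_3)},\qquad S_i=S(\varepsilon_i,\Omega).\tag{19}
$$

At $T=0$ each $\varepsilon_i$ is fixed by the d.c. conductance $G=G_0(\mathcal N+\mathcal T)$, where $\mathcal T=(1+e^{-2\pi\varepsilon})^{-1}$. The only remaining parameter is $\omega/\lambda$. As is familiar from microwave calibration, a fixed linear two-port between the sample and the instrument also acts by a fractional-linear map. Equation (19) thus applies directly to uncalibrated reflection coefficients.

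Since $|z|<1$, the admittance stays inside the disk

$$
\Big|Y-Y_*-\frac{G_0}{2}\frac{a^2b^*}{1-|b|^2}\Big|\le\frac{G_0}{2}\frac{|a|^2}{1-|b|^2}.\tag{20}
$$

On the adjacent plateaus, where $(1+\Omega^2)\hbar\lambda\ll|\Delta|\ll\mu$, Eq. (11) gives $z=\operatorname{sgn}\Delta\,(2m\lambda^2L^2/|\Delta|)^{i\Omega}$ at $T=0$. On both plateaus $Y$ therefore runs around the boundary of this same disk. The motion is periodic in $\ln|\Delta|$ with period $2\pi/\Omega$, and $Y(-\Delta)=Y(e^{\pi/\Omega}\Delta)$. The logarithmic divergences found in Refs. [4,6] arise from expanding this bounded motion in $\omega$.

At the center of the step $S=0$, because $S$ is odd in $\varepsilon$, and the average (18) preserves this. Hence $Y=Y_*$ there, independently of the temperature and of $\kappa$. At every frequency, the transmitted and reflected parts of an antisymmetric charge wave cancel at the barrier top.

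These results have a simple equivalent circuit. The QPC is a fixed two-port, followed by a delay line with round-trip time $\lambda^{-1}\ln\kappa$, terminated by the universal impedance

$$
Z_q=\frac1{G_0}\,\frac{1-S}{1+S}.
$$

At $\omega=0$ this is the Landauer resistance $(1-\mathcal T)/G_0\mathcal T$. At the center of the step it equals $1/G_0$ for all $\omega$.

Expanding Eq. (15) at $T=0$ with the help of Eqs. (11) and (16), we recover $G=G_0(\mathcal N+\mathcal T)$ and obtain the emittance

$$
\mathcal E=\mathcal E_*-\frac{G_0}{2}\Big\{(2\mathcal T-1)\Big[\frac{\ln\kappa-\operatorname{Re}\Psi(\frac12+i\varepsilon)}{\lambda}+2\tau_a\Big]+(2\mathcal T-1)^2\tau_b\Big\},\tag{21}
$$

where $\mathcal E_*=C_0+\langle g,cM_0^{-1}g\rangle$. At fixed $\varepsilon$, our error bound identifies this with the slope of the true admittance for $\eta^{\gamma/2}\ll\Omega\ll1/\ln\kappa$.

Equation (21) is finite throughout the step. It is quadratic in $\mathcal T$ at fixed delay, as in the two-potential model of Ref. [6]. Here, however, the coefficients are determined by the actual potential and interaction, and the digamma function replaces the WKB logarithm. The leading swing of the emittance across the step is $(G_0/\lambda)\ln\kappa$, and it does not depend on the screening.

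The emittance description fails already at $\omega\sim\lambda/\ln\kappa$, which for a long contact is well below $\lambda$. Put $\omega=s\lambda/\ln\kappa$ with $s$ and $\varepsilon$ fixed. Then $a\to1$, $b\to0$ and $Y_*\to G_0(\mathcal N+\frac12)$, so that

$$
Y=G_0\Big[\mathcal N+\frac12+\Big(\mathcal T-\frac12\Big)e^{is}+O\Big(\frac1{\ln\kappa}\Big)\Big].\tag{22}
$$

At $s=\pi$ the admittance tends to $G_0(\mathcal N+1-\mathcal T)$. The step is inverted: opening a mode lowers the a.c. conductance by one quantum, whatever the profile and the interaction strength.

In conclusion, we have derived a conductivity kernel for an adiabatic QPC that is valid on the plateaus and through the thresholds, and we have used it to solve the self-consistent problem posed in Ref. [3] for a long contact with a smooth interaction. Across each step the geometry and the screening enter through three classical functions of frequency, while the gate voltage and the temperature enter through the single amplitude $S$. This yields the cross-ratio law (19), the bound (20), the finite emittance (21) and the inversion (22).

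These results have definite limits. They are asymptotic in $1/k_FL$, the exponent $\gamma$ has not been optimized, and the corrections to Eq. (22) are only logarithmically small. The interaction must be smooth on the scale $\sqrt{\hbar/m\lambda}$ of the barrier top, and it is treated in the mean field, as in Refs. [3–6]. Short-range correlations of the kind associated with the 0.7 anomaly [15] and dynamical Coulomb blockade [16] are not included. A measured departure from Eq. (19) would point to such effects, or to a failure of the adiabatic or long-contact approximations.

---

[1] B. J. van Wees *et al.*, Phys. Rev. Lett. **60**, 848 (1988); D. A. Wharam *et al.*, J. Phys. C **21**, L209 (1988).

[2] L. I. Glazman, G. B. Lesovik, D. E. Khmelnitskii and R. I. Shekhter, JETP Lett. **48**, 238 (1988).

[3] I. E. Aronov, G. P. Berman, D. K. Campbell and S. V. Dudiy, arXiv:cond-mat/9609239.

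[4] I. E. Aronov, G. P. Berman, D. K. Campbell and S. V. Dudiy, J. Phys.: Condens. Matter **9**, 5089 (1997); arXiv:cond-mat/9610208, Eqs. (24), (27), (57) and (58).

[5] M. Büttiker, A. Prêtre and H. Thomas, Phys. Rev. Lett. **70**, 4114 (1993); M. Büttiker, J. Phys.: Condens. Matter **5**, 9361 (1993); A. Prêtre, H. Thomas and M. Büttiker, Phys. Rev. B **54**, 8130 (1996).

[6] T. Christen and M. Büttiker, Phys. Rev. Lett. **77**, 143 (1996).

[7] Ya. M. Blanter and M. Büttiker, arXiv:cond-mat/9706070; Ya. M. Blanter, F. W. J. Hekking and M. Büttiker, Phys. Rev. Lett. **81**, 1925 (1998).

[8] I. E. Aronov *et al.*, Phys. Rev. B **58**, 9894 (1998).

[9] U. Wulf, P. N. Racec and E. R. Racec, arXiv:cond-mat/0606673; K. Sasaoka *et al.*, Phys. Rev. B **84**, 125403 (2011).

[10] J. Gabelli *et al.*, Phys. Rev. Lett. **98**, 166806 (2007).

[11] W. Shockley, J. Appl. Phys. **9**, 635 (1938); S. Ramo, Proc. IRE **27**, 584 (1939).

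[12] E. C. Kemble, Phys. Rev. **48**, 549 (1935); J. N. L. Connor, Mol. Phys. **15**, 37 (1968); M. Büttiker, Phys. Rev. B **41**, 7906 (1990). For the WKB error bounds see F. W. J. Olver, *Asymptotics and Special Functions* (Academic, New York, 1974), Chaps. 6 and 11.

[13] G. Moore, M. R. Plesser and S. Ramgoolam, Nucl. Phys. B **377**, 143 (1992); O. DeWolfe, R. Roiban, M. Spradlin, A. Volovich and J. Walcher, arXiv:hep-th/0309148.

[14] S. Steinberg, Arch. Rational Mech. Anal. **31**, 372 (1968).

[15] F. Bauer *et al.*, Nature **501**, 73 (2013).

[16] C. Altimiras, F. Portier and P. Joyez, Phys. Rev. X **6**, 031002 (2016).
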